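\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Local Gromov--Witten invariants of cubic surfaces]
{Local Gromov--Witten invariants of cubic surfaces via cancellation of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Konishi--Minabe formula for the all-genus local
Gromov--Witten invariants of cubic surfaces. One explicit family replaces the
deformation theory, and the two-partition Hodge integral formula, which the
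original proof quotes, is derived from an integral over maps to $\PP^1$.
\end{abstract}
\maketitle

\section{Introduction}
A smooth complex cubic surface $S_3$ is the blow-up of $\PP^2$ at six points in
general position. Its local Gromov--Witten (GW) invariants \cite{CKYZ} are
virtual counts of curves in the total space of its canonical bundle.
For toric surfaces, a formula for such invariants in all genera was predicted in
\cite{AMV,Iqbal}. Zhou \cite{Zhou2} deduced it from the two-partition Hodge
integral formula, which Liu, Liu and Zhou \cite{LLZ} proved with stable maps to a
blow-up of $\PP^1\times\PP^1$ relative to two divisors. The toric formula also
follows from the larger theories of \cite{LLLZ,MOOP}.
For nontoric del Pezzo surfaces, Diaconescu and Florea \cite{DF} proposed a
formula based on specializing the surface. Konishi and Minabe
\cite[Lemma 5.1 and Theorem 5.2]{KM} proved a different formula for $S_3$ by
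deforming it to a toric surface $S_3^0$.

Our aim is a simpler proof of the theorem of Konishi and Minabe. Their argument
has three parts. They obtain deformation invariance by compactifying the
canonical bundle and localizing along its fibers. They connect $S_3$ to $S_3^0$
through versal deformations of nef toric surfaces. Then they quote
\cite{Zhou2,LLZ}, where most of the work lies.

We keep the surface $S_3^0$ and replace each of the three parts. Deformation
invariance holds because the obstruction bundle extends over a family
(Proposition \ref{prop:deformation}), and the family we need comes from moving
three points (Theorem \ref{thm:comparison}). The main point is the third part.
Localization on $S_3^0$ attaches to each fixed point a series of Hodge integrals
with two legs, which depends on the ratio $\tau$ of the tangent weights. We regard
one leg as a map to $\PP^1$ and the other as a descendant insertion. Properness of
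the space of maps shows that the series, suitably normalized, has no pole at
$\tau=\infty$ (Lemma \ref{lem:pole}). By symmetry it has none at $\tau=0$. So it is
constant, and we read it off at $\tau=-1$ (Proposition \ref{prop:vertex}). Gluing
nine copies gives the formula (Theorem \ref{thm:formula}). No compact threefold,
versal family, relative invariant of a surface or cut-and-join equation occurs.

The geometric results we quote are base change for virtual classes, virtual
localization, the expression (\ref{eq:hurwitz}) for double Hurwitz numbers, and
the two identities (\ref{eq:mumford}). Each of them already underlies the
original proof.

Several ideas are borrowed. Proposition \ref{prop:deformation} is the standard
conservation of number argument. Without its insertions, the integral in Lemma
\ref{lem:pole} is a variant of the one that Liu, Liu and Zhou use for a single
leg \cite[\S 5]{Liu}. Writing a leg in terms of descendants is usual in open GW
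theory \cite{KL}, and proving independence of weights by excluding poles is a
familiar device; compare \cite{LLLZ}. The evaluation at $\tau=-1$ is Zhou's
\cite{Zhou1}, and the gluing is a condensed form of \cite{Zhou2,DF2}. What we add
is the observation that the one-leg integral, with insertions, already determines
the two-leg series.

Sections \ref{sec:deformation} and \ref{sec:cubic} reduce the problem to $S_3^0$.
Section \ref{sec:vertex} computes the contribution of a fixed point, and Section
\ref{sec:formula} states and proves the formula. A known identity of Schur
functions is proved in Appendix \ref{sec:schur}.

\section{Local GW invariants in a family}\label{sec:deformation}
On any moduli stack of maps, $\pi$ denotes the projection from the universal curve
and $f$ the universal map. Let $X$ be a smooth projective surface with $-K_X$ nef,
and let $\beta\in H_2(X,\Z)$ satisfy $K_X.\beta<0$. For a stable map $f:C\to X$ of
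class $\beta$, the degree of $f^*K_X$ is nonpositive on every component of $C$ and
negative on at least one. As $C$ is connected, $H^0(C,f^*K_X)=0$. Hence
$R^1\pi_*f^*K_X$ is a vector bundle. Its rank $g-1-K_X.\beta$ is the virtual
dimension of $\bar{M}_{g,0}(X,\beta)$.

\begin{definition}
For such $X$ and $\beta$, and for $g\geq 0$, put
\[
N_{g,\beta}(K_X)=\int_{[\bar{M}_{g,0}(X,\beta)]^{vir}}e(R^1\pi_*f^*K_X).
\]
\end{definition}

\begin{proposition}\label{prop:deformation}
Let $\mathcal{X}\to B$ be a smooth projective family of surfaces over a smooth
irreducible variety, such that the local system $H_2(X_b,\Z)$ is trivial. Let $X$
and $X'$ be fibers with nef anticanonical divisors. If $K_X.\beta<0$, then
$N_{g,\beta}(K_X)=N_{g,\beta}(K_{X'})$.
\end{proposition}

\begin{proof}
The stack $M=\bar{M}_{g,0}(\mathcal{X}/B,\beta)$ of stable maps to the fibers is
proper over $B$. By semicontinuity, the locus in $M$ where
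$H^0(C,f^*K_{\mathcal{X}/B})\neq 0$ is closed. Its image in $B$ is closed and misses
the two given points. We remove this image; $B$ remains irreducible.

Now $R^1\pi_*f^*K_{\mathcal{X}/B}$ is a vector bundle whose formation commutes with
base change. The Gysin pullback of $[M]^{vir}$ to a point $b\in B$ is
$[\bar{M}_{g,0}(X_b,\beta)]^{vir}$ \cite[Proposition 7.2]{BF}. The pushforward of
$e(R^1\pi_*f^*K_{\mathcal{X}/B})\cap[M]^{vir}$ to $B$ has dimension $\dim B$, so it
is $N[B]$ for a number $N$. Pulling back to the two points shows that both
invariants equal $N$.
\end{proof}

\section{Cubic surfaces and the toric surface $S_3^0$}\label{sec:cubic}
Write $S_3$ as the blow-up of $\PP^2$ at $x_1,\dots,x_6$, with exceptional classes
$e_1,\dots,e_6$ and line class $l$. We may take $x_1,x_2,x_3$ to be the coordinate
points. Blowing up these three gives a toric surface $S_6$, whose invariant curves
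form the hexagon
\[
e_2,\quad l-e_2-e_3,\quad e_3,\quad l-e_1-e_3,\quad e_1,\quad l-e_1-e_2 .
\]
Let $B\subset (S_6)^3$ be the open set of triples of distinct points. Blow up
$S_6\times B$ along the three tautological sections. They are disjoint, so we get
a smooth projective family $\mathcal{X}\to B$, and $l,e_1,\dots,e_6$ trivialize its
second homology. The fiber over $(x_4,x_5,x_6)$ is $S_3$.

Let $S_3^0$ be the fiber over the following triple of corners of the hexagon:
\[
\bigl(e_1\cap(l-e_1-e_3),\ \ e_2\cap(l-e_1-e_2),\ \ e_3\cap(l-e_2-e_3)\bigr).
\]
It is toric. Its invariant curves $C_i$ $(i\in\Z/9\Z)$ form a cycle, with classes
\begin{equation}\label{eq:classes}
\begin{aligned}
C_1&=e_2-e_5,& C_2&=l-e_2-e_3-e_6,& C_3&=e_6,\\
C_4&=e_3-e_6,& C_5&=l-e_1-e_3-e_4,& C_6&=e_4,\\
C_7&=e_1-e_4,& C_8&=l-e_1-e_2-e_5,& C_9&=e_5.
\end{aligned}
\end{equation}
This is the surface of \cite[\S 4]{KM}, with the same identification of classes.
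The number $s_i=C_i^2$ is $-1$ for $i=3,6,9$ and $-2$ otherwise. The divisor
$-K_{S_3^0}=\sum_iC_i$ has degree $s_i+2\geq 0$ on its component $C_i$, so it is nef.

\begin{theorem}\label{thm:comparison}
If $K_{S_3}.\beta<0$, then $N_{g,\beta}(K_{S_3})=N_{g,\beta}(K_{S_3^0})$ for all
$g\geq 0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:deformation} to $\mathcal{X}\to B$.
\end{proof}

\section{The contribution of a fixed point}\label{sec:vertex}
\subsection{}\label{sec:rule}
We recall the localization formula \cite{GP} for the integral of
$1/e(R\pi_*f^*E)$ over stable maps to $Y$. Here $Y$ is a smooth projective toric
variety and $E$ is an equivariant bundle such that $TY\oplus E$ has rank three.
The integral is a sum over graphs $\Gamma$, weighted by $1/|\Aut\Gamma|$. An edge
stands for a cover of an invariant curve, of some degree $d$, totally ramified
over the two fixed points. It contributes $1/d$ times the \emph{edge factor}
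\[
e\bigl(H^1(f^*(TY\oplus E))\bigr)\big/e\bigl(H^0(f^*(TY\oplus E))^{mov}\bigr).
\]
A vertex of genus $g$ and valence $n$, over a fixed point where $TY\oplus E$ has
weights $u,v,w$, contributes
\begin{equation}\label{eq:vertex-rule}
\int_{\bar{M}_{g,n}}\frac{\Lambda(u)\Lambda(v)\Lambda(w)}{uvw}
\prod_{j=1}^n\frac{uvw}{\omega_j-\psi_j}.
\end{equation}
Here $\omega_j$ is the tangent weight of the domain of the $j$-th edge, and
$\Lambda(x)=\sum_k(-1)^kc_k(\mathbb{E})x^{g-k}$ for the Hodge bundle $\mathbb{E}$.
A marked point counts towards the valence, and its factor in the product is the
restriction of the class inserted there. Unstable vertices are covered by the
conventions
\[
\int_{\bar{M}_{0,1}}\frac{1}{\omega-\psi_1}=\omega,\qquad
\int_{\bar{M}_{0,2}}\frac{\phi(\psi_2)}{\omega-\psi_1}=\phi(-\omega).
\]
We also use Mumford's relation \cite{Mumford} and the one-point formula of
\cite{FP}:
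\begin{equation}\label{eq:mumford}
\begin{gathered}
\Lambda(x)\Lambda(-x)=(-x^2)^g,\\
b(\lambda):=\frac1\lambda+\sum_{g\geq1}\lambda^{2g-1}
\int_{\bar{M}_{g,1}}c_g(\mathbb{E})\psi_1^{2g-2}=\frac{1}{2\sin(\lambda/2)}.
\end{gathered}
\end{equation}

\subsection{}
For a partition $\mu$ of size $|\mu|$ and length $\ell(\mu)$, put
$z_\mu=|\Aut\mu|\prod_j\mu_j$ and $\kappa(\mu)=\sum_j\mu_j(\mu_j-2j+1)$. With
$\rho_j=\frac12-j$ and the Schur functions $s_\mu$, let
\[
W_{\mu,\nu}=s_\mu(q^{\rho})\,s_\nu(q^{\mu+\rho}),\qquad
a_d=\frac{(-1)^{d-1}}{q^{d/2}-q^{-d/2}}\quad(d\geq 1).
\]
The series $W_{\mu,\nu}$ converges for $q>1$ to a rational function of $q^{1/2}$.
Outside the appendix, $q^x$ means $e^{\I\lambda x}$.

Let $p=(p_1,p_2,\dots)$ and $p'=(p_1',p_2',\dots)$ be variables and
$p_\mu=\prod_jp_{\mu_j}$. We write $s_\mu[p]$ for $s_\mu$ expressed in the power
sums $p_d$. Define a linear operator $\Delta$ by
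$\Delta s_\mu[p]=\frac12\kappa(\mu)s_\mu[p]$, and let $\Delta'$ be the same operator
in $p'$.

Let $u,v$ be indeterminates, $w=-u-v$ and $\tau=v/u$. Put
\begin{gather*}
D_d(\tau)=\prod_{j=1}^{d-1}\frac{d\tau+j}{j},\qquad
h_d(u,v)=\frac{D_d(v/u)}{\I\,u},\\
A(\psi)=\sum_{d\geq1}h_d(u,v)\,\frac{uvw}{u/d-\psi}\,\frac{p_d}{d},\qquad
A'(\psi)=\sum_{d\geq1}h_d(v,u)\,\frac{uvw}{v/d-\psi}\,\frac{p'_d}{d}.
\end{gather*}

\begin{definition}
The series of a fixed point is
\[
G(\tau;p,p')=\sum_{g\geq0,\,n\geq1}\frac{\lambda^{2g-2+n}}{n!}
\int_{\bar{M}_{g,n}}\frac{\Lambda(u)\Lambda(v)\Lambda(w)}{uvw}
\prod_{j=1}^n\bigl(A(\psi_j)+A'(\psi_j)\bigr).
\]
\end{definition}

By a \emph{coefficient} of such a series we mean that of a monomial
$\lambda^kp_\mu p'_\nu$. The integrand is homogeneous of degree $3g-3+n$, so the
coefficients of $G$ depend only on $\tau$. Exchanging $u$ and $v$ gives
\begin{equation}\label{eq:symmetry}
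G(\tau;p,p')=G(1/\tau;p',p).
\end{equation}
The next statement is the formula of \cite{LLZ}.

\begin{proposition}\label{prop:vertex}
\[
\exp G(\tau;p,p')=\sum_{\mu,\nu}q^{(\kappa(\mu)\tau+\kappa(\nu)/\tau)/2}\,
W_{\mu,\nu}\,s_\mu[p]\,s_\nu[p'].
\]
\end{proposition}

We derive it from two lemmas.

\begin{lemma}\label{lem:laurent}
The coefficients of $G$ lie in $\C[\tau,\tau^{-1}]$, and those of $G|_{p=0}$ lie in
$\C[\tau^{-1}]$. Moreover
\begin{equation}\label{eq:initial}
G(-1;p,p')=\sum_{d\geq1}\frac{a_dp_d+a_dp'_d+p_dp'_d}{d}.
\end{equation}
\end{lemma}

\begin{proof}
Consider first the term $p_dp'_k$ with $(g,n)=(0,2)$. Its coefficient is
\[
\frac{(1+\tau)\,D_d(\tau)\,D_k(1/\tau)}{d\tau+k}.
\]
The denominator cancels against a factor of $D_d(\tau)$ if $k<d$, of $D_k(1/\tau)$
if $k>d$, and against $1+\tau$ if $k=d$. Since $D_d(-1)=(-1)^{d-1}$, the value at
$\tau=-1$ is $\delta_{dk}/d$.

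Every other term is $(uvw)^{n-1}$ times a Laurent polynomial in $u$ and $v$. If the
term does not involve $p$, this Laurent polynomial has no negative power of $u$.
This proves the first sentence. Of these other terms, only those with $n=1$ survive
at $w=0$. There $\Lambda(u)\Lambda(-u)\Lambda(0)=u^{2g}c_g(\mathbb{E})$, so $p_d/d$ is
multiplied by $D_d(-1)b(d\lambda)/\I=a_d$. The same holds for $p'_d/d$ by
(\ref{eq:symmetry}).
\end{proof}

\subsection{}
Let $\C^*$ act on $\PP^1$ with tangent weights $u$ at $0$ and $-u$ at $\infty$. For
$\mu\neq\emptyset$, let $\bar{M}_{\chi,n}(\mu)$ be the proper stack of relative stable
maps to $(\PP^1,\infty)$ with labelled contact points of orders $\mu_j$ and $n$
further marked points. The domain $C$ may be disconnected, no connected component
is contracted, and $\chi(\cO_C)=\chi$. We compose $f$ and the evaluation maps
$\mathrm{ev}_j$ with the contraction of the expanded target to $\PP^1$.

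Localization on this stack takes the following form \cite[\S 3]{GV}. Call a fixed
map \emph{simple} if its target is not expanded. Simple maps contribute as in
\S\ref{sec:rule}, with $T\PP^1(-\infty)$ in place of $TY$ and no vertex factor over
$\infty$. Any other fixed map has domain $C_0\cup C_\infty$. Here $C_0$ is a simple
map with some contact orders $\eta$, and $C_\infty$ is a map to an unparametrized
chain of lines with contact orders $\eta$ and $\mu$ at the two ends. One integrates
over the product of the two moduli spaces, with labelled contact points. The
inverse Euler class of the normal bundle of the simple part is multiplied by
\begin{equation}\label{eq:node}
\frac{\prod_j\eta_j}{|\Aut\eta|}\cdot\frac{1}{-u-\Psi},
\end{equation}
where $\Psi$ is the cotangent class of the chain at the end attached to $\PP^1$.

Suppose that $C_\infty$ has no further marked points, and put
$r=\ell(\eta)+\ell(\mu)-2\chi(\cO_{C_\infty})$. Its moduli space $R$ has virtual
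dimension $r-1$, and for $r\geq1$
\begin{equation}\label{eq:hurwitz}
\frac{r!}{|\Aut\eta|\,|\Aut\mu|}\int_{[R]^{vir}}\Psi^{r-1}
=\frac{1}{z_\eta}\,[p_\mu]\,\Delta^rp_\eta ,
\end{equation}
where $[p_\mu]$ extracts the factor multiplying $p_\mu$. Indeed, both sides are the
weighted number of possibly disconnected covers of $\PP^1$ with profiles $\eta,\mu$
and $r$ simple branch points. For the left side see \cite[\S 5.2]{Liu}; the right
side is Burnside's character formula.

\begin{lemma}\label{lem:pole}
The coefficients of $q^{-\tau\Delta}\exp G$ lie in $\C[\tau^{-1}]$.
\end{lemma}

\begin{proof}
Put $V=\exp(G-G|_{p=0})=\sum_\eta V_\eta\,p_\eta$, so that $V_\emptyset=1$. By Lemma
\ref{lem:laurent}, it suffices to show for $\mu\neq\emptyset$ that
$[p_\mu]\,q^{-\tau\Delta}V$ contains no negative power of $u$.

Give $E=\cO\oplus\cO(-1)$ the weights $(v,w)$ at $0$ and $(v,-v)$ at $\infty$, where
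$v$ is the parameter of a second torus acting only on the fibers. Consider
\[
I_\mu=\frac{1}{|\Aut\mu|}\sum_{\chi,n}\frac{\lambda^{\ell(\mu)+n-2\chi}}{n!}
\int_{[\bar{M}_{\chi,n}(\mu)]^{vir}}\frac{1}{e(R\pi_*f^*E)}
\prod_{j=1}^n\mathrm{ev}_j^*[0]\;\frac{A'(\psi_j)}{u},
\]
with the integrand expanded in powers of $1/v$. No negative power of $u$ occurs in
this expansion, because
\[
\frac{A'(\psi)}{u}=\frac{w}{\I}\sum_{d\geq1}\frac{D_d(u/v)}{v-d\psi}\,p'_d .
\]
As the stacks are proper, the coefficients of $I_\mu$ lie in $\C[u]((1/v))$.

We compute $I_\mu$ by localization. The class $[0]$ restricts to $u$ at $0$ and to
zero at $\infty$. So all marked points lie over $0$, and each contributes $A'(\psi)$.
On an edge of degree $d$, the moving weights of $H^0$ are $v$ and $ju/d$
$(0<j\leq d)$, and the weights of $H^1$ are $-v-ju/d$ $(0<j<d)$. The edge factor is
therefore
\[
\frac{(-1)^{d-1}D_d(\tau)}{uv}=\frac{(-1)^d}{\I\,v}\,h_d(u,v).
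\]
A connected component of a simple map consists of one vertex over $0$, where the
weights are $u,v,w$, and at least one edge. Comparing (\ref{eq:vertex-rule}) with
the definition of $G$, we see that the simple maps contribute
\begin{equation}\label{eq:simple}
(-1)^{|\eta|}\,(\I\,v)^{-\ell(\eta)}\,V_\eta
\end{equation}
to $I_\eta$.

Now attach $C_\infty$ along $\ell(\eta)$ nodes. This raises the exponent of $\lambda$
by $r$. On $C_\infty$ the bundle $f^*E$ is trivial with weights $v,-v$. So each node
multiplies $1/e(R\pi_*f^*E)$ by $-v^2$, and each connected component of $C_\infty$
of genus $g$ multiplies it by $\Lambda(v)\Lambda(-v)/(-v^2)=(-v^2)^{g-1}$. The
product of these factors is
\[
(-v^2)^{\ell(\eta)-\chi(\cO_{C_\infty})}=(\I\,v)^{r+\ell(\eta)-\ell(\mu)}.
\]
This is a scalar, so only the term $(-u)^{-r}\Psi^{r-1}$ of $1/(-u-\Psi)$
contributes on $R$. Combining (\ref{eq:node}), (\ref{eq:hurwitz}) and
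(\ref{eq:simple}), we get
\[
(-1)^{|\mu|}(\I\,v)^{\ell(\mu)}I_\mu
=\sum_{|\eta|=|\mu|}\sum_{r\geq0}\frac{(-\I\lambda\tau)^r}{r!}\,
V_\eta\,[p_\mu]\Delta^rp_\eta
=[p_\mu]\,q^{-\tau\Delta}V,
\]
where $r=0$ accounts for the simple maps. The left side has no negative power
of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
Let $U=q^{-\tau\Delta-\Delta'/\tau}\exp G$. Its coefficients lie in $\C[\tau^{-1}]$ by
Lemma \ref{lem:pole}. By (\ref{eq:symmetry}) they also lie in $\C[\tau]$. Hence $U$
does not depend on $\tau$. By (\ref{eq:initial}) and the Cauchy identity,
\begin{equation}\label{eq:M}
\exp G(-1;p,p')=\sum_{\mu,\nu}M_{\mu,\nu}\,s_\mu[p]\,s_\nu[p'],\qquad
M_{\mu,\nu}:=\sum_\eta s_{\mu/\eta}[a]\,s_{\nu/\eta}[a].
\end{equation}
Lemma \ref{lem:schur} says that
$q^{(\kappa(\mu)+\kappa(\nu))/2}M_{\mu,\nu}=W_{\mu,\nu}$. Evaluating $U$ at $\tau=-1$
thus gives $U=\sum_{\mu,\nu}W_{\mu,\nu}s_\mu[p]s_\nu[p']$.
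\end{proof}

\begin{remark}
The argument also recovers the value of $b(\lambda)$, which was not used to show
that $U$ is constant. As in Lemma \ref{lem:laurent},
$G(0;p,0)=\sum_db(d\lambda)p_d/(\I\,d)$. The terms $s_{(2)}[p]$ in
$\exp G(0;p,0)=q^{\Delta}\exp G(-1;p,0)$ give
$b(2\lambda)=b(\lambda)^2\tan(\lambda/2)$. This determines $b$ recursively from its
leading term, and $1/(2\sin(\lambda/2))$ is a solution.
\end{remark}

\section{Formula for the generating function}\label{sec:formula}
\subsection{}
Let $Q^\beta$ be the monomial of a class $\beta$ in the group ring of
$H_2(S_3,\Z)=H_2(S_3^0,\Z)$, and put $t_i=Q^{C_i}$ with $C_i$ as in
(\ref{eq:classes}). An ample divisor on $S_3^0$ has positive degree on each $C_i$, so
power series in the $t_i$ give well-defined series in $Q$. Define
\[
Z_{S_3^0}=\sum_{\nu^1,\dots,\nu^9}\ \prod_{i\in\Z/9\Z}
\bigl((-1)^{s_i}t_i\bigr)^{|\nu^i|}\,q^{s_i\kappa(\nu^i)/2}\,W_{\nu^i,\nu^{i+1}},
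\]
where the sum is over nine partitions.

Apply \S\ref{sec:rule} to $Y=S_3^0$ and $E=K_{S_3^0}$ with its natural torus action.
Let $F^T$ be the sum of the contributions of all connected graphs with at least one
edge, a graph of genus $g$ and class $\beta$ being multiplied by
$\lambda^{2g-2}Q^\beta$. Classes with $K_{S_3^0}.\beta=0$ are included.

\begin{lemma}\label{lem:gluing}
$\exp F^T=Z_{S_3^0}$.
\end{lemma}

\begin{proof}
Let $u_i$ and $v_i$ be the tangent weights of $C_i$ and $C_{i+1}$ at their common
point $P_i$, and let $\tau_i=v_i/u_i$. The weight of $E$ at $P_i$ is $-u_i-v_i$. The
normal bundle of $C_i$ has degree $s_i$, so $v_{i-1}=-u_i$ and $u_{i-1}=v_i-s_iu_i$.
Hence
\begin{equation}\label{eq:framing}
\tau_i+1/\tau_{i-1}=s_i .
\end{equation}

Consider an edge of degree $d$ over $C_i$. Write $\tau=\tau_i$ and $\tau'=s_i-\tau$,
and measure weights in units of $u_i/d$. The tangent bundle of $C_i$ gives the moving
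weights $\pm1,\dots,\pm d$ in $H^0$. If $s_i=-1$, the normal bundle and $E$ give the
weights $d\tau+j$ and $d\tau'+j$ $(0<j<d)$ in $H^1$. If $s_i=-2$, then $E$ gives
$-d(\tau+1)$ in $H^0$, and the normal bundle gives $d\tau+j$ $(0<j<2d)$ in $H^1$.
These last weights are $d(\tau+1)$ together with $d\tau+j$ and $-(d\tau'+j)$
$(0<j<d)$. In both cases the edge factor is
\[
(-1)^{s_id}\,\frac{D_d(\tau)D_d(\tau')}{u_i^2}
=(-1)^{s_id}\,h_d(u_i,v_i)\,h_d(v_{i-1},u_{i-1}).
\]

Cut each edge in two, and give each half its factor $h_d/d$. The remaining weight
of the edge is $d\,((-1)^{s_i}t_i)^d$. The exponent $2g-2$ of a graph is the sum of
$2g_x-2+n_x$ over its vertices $x$, of genus $g_x$ and valence $n_x$. So by
(\ref{eq:vertex-rule}), the sets of vertices over $P_i$ with their half-edges have
the generating function $\exp G(\tau_i;p,p')$. Here $p$ records the half-edges over
$C_i$ and $p'$ those over $C_{i+1}$.

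A possibly disconnected graph is obtained by matching, for each $i$, the half-edges
over $C_i$ at $P_i$ with those at $P_{i-1}$, preserving degrees. For half-edges of
degrees $\mu$ there are $|\Aut\mu|$ matchings. Thus $\exp F^T$ is the cyclic
contraction of the nine series $\exp G(\tau_i;p,p')$, in which the variables $p$ at
$P_i$ are paired with the variables $p'$ at $P_{i-1}$ by
\[
\langle p_\mu,p'_\nu\rangle=\delta_{\mu\nu}\,z_\mu\,\bigl((-1)^{s_i}t_i\bigr)^{|\mu|}.
\]
Apart from the last factor this is the Hall inner product, for which the Schur
functions are orthonormal. Insert Proposition \ref{prop:vertex}. By
(\ref{eq:framing}), the two powers of $q$ attached to a partition $\nu^i$ over $C_i$
combine to $q^{s_i\kappa(\nu^i)/2}$, and we obtain $Z_{S_3^0}$.
\end{proof}

\subsection{}
For $X=S_3$ or $S_3^0$, put
\[
F_X=\sum_{K_X.\beta<0}\ \sum_{g\geq0}N_{g,\beta}(K_X)\lambda^{2g-2}Q^\beta,
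\]
and let
\[
Z_{(-2)}(t)=\exp\Bigl[-\sum_{d\geq1}\frac{t^d}{d}
\Bigl(2\sin\frac{d\lambda}{2}\Bigr)^{-2}\Bigr].
\]

\begin{theorem}[Konishi--Minabe]\label{thm:formula}
For every smooth cubic surface $S_3$,
\[
\exp F_{S_3}=\exp F_{S_3^0}
=\frac{Z_{S_3^0}}{\prod_{i=1,4,7}Z_{(-2)}(t_i)\,Z_{(-2)}(t_{i+1})\,Z_{(-2)}(t_it_{i+1})}.
\]
\end{theorem}

\begin{proof}
The first equality is Theorem \ref{thm:comparison}. By localization, $F_{S_3^0}$ is the
part of $F^T$ with $K_{S_3^0}.\beta<0$. The anticanonical degree of a monomial in the
$t_i$ is its total degree in $t_3,t_6,t_9$. So Lemma \ref{lem:gluing} gives
\[
\exp F_{S_3^0}=Z_{S_3^0}\big/\bigl(Z_{S_3^0}|_{t_3=t_6=t_9=0}\bigr).
\]
In the denominator $\nu^3=\nu^6=\nu^9=\emptyset$, and the sum splits into three
factors indexed by $i=1,4,7$. By Lemma \ref{lem:schur}, the $i$-th factor is
\[
\sum_{\mu,\nu}t_i^{|\mu|}t_{i+1}^{|\nu|}\,q^{-\kappa(\mu)-\kappa(\nu)}\,
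W_{\emptyset,\mu}W_{\mu,\nu}W_{\nu,\emptyset}
=\sum_{\mu,\nu}M_{\mu,\nu}\;t_i^{|\mu|}s_\mu[a]\;t_{i+1}^{|\nu|}s_\nu[a].
\]
This is (\ref{eq:M}) at $p_d=a_dt_i^d$ and $p'_d=a_dt_{i+1}^d$. By (\ref{eq:initial})
it equals
\[
\exp\sum_{d\geq1}\frac{a_d^2}{d}\bigl(t_i^d+t_{i+1}^d+t_i^dt_{i+1}^d\bigr).
\]
Since $a_d^2=-(2\sin\frac{d\lambda}{2})^{-2}$, the theorem follows.
\end{proof}

\begin{remark}
As a check, the part of $F_{S_3}$ of anticanonical degree one comes out as
\[
\Bigl(2\sin\frac{\lambda}{2}\Bigr)^{-2}\sum_{i=3,6,9}
t_i\,(1+t_{i-1}+t_{i-1}t_{i-2})(1+t_{i+1}+t_{i+1}t_{i+2}).
\]
By (\ref{eq:classes}), its monomials are the classes of the twenty-seven lines.
\end{remark}

\appendix
\section{An identity of Schur functions}\label{sec:schur}
The following identity is in \cite{Zhou1}. Our proof combines the expansion of
Toeplitz minors in \cite{GT} with the description of $W_{\mu,\nu}$ by Vandermonde
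minors in \cite{ML}.

\begin{lemma}\label{lem:schur}
With $M_{\mu,\nu}$ as in \textup{(\ref{eq:M})}, we have
$W_{\mu,\nu}=q^{(\kappa(\mu)+\kappa(\nu))/2}M_{\mu,\nu}$.
\end{lemma}

\begin{proof}
Both sides are rational in $q^{1/2}$, so we may take $q>1$ real. Let $\epsilon_k$ be
the $k$-th elementary symmetric function of $q^\rho$, with $\epsilon_k=0$ for $k<0$.
The $d$-th power sum of $q^\rho$ is $(-1)^{d-1}a_d$. Hence
\[
s_{\xi/\mu}[a]=s_{\xi^t/\mu^t}(q^\rho)=\det(\epsilon_{\xi_i-i-\mu_j+j})\geq0 .
\]
Jacobi's triple product gives $\sum_k\epsilon_{k-m}\epsilon_{k-n}=c\,q^{-(m-n)^2/2}$
with a constant $c>0$. Put $x=\mu+\rho$ and $y=\nu+\rho$. For
$N\geq\ell(\mu),\ell(\nu)$, the Cauchy--Binet formula gives
\[
T_N(\mu,\nu):=\sum_{\ell(\xi)\leq N}s_{\xi/\mu}[a]\,s_{\xi/\nu}[a]
=c^N\det\bigl(q^{-(x_i-y_j)^2/2}\bigr)_{i,j\leq N}.
\]
Take the factors $q^{-x_i^2/2}$ and $q^{-y_j^2/2}$ out of the rows and columns. We have
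$\sum_i(x_i^2-\rho_i^2)=\kappa(\mu)$, and likewise for $\nu$. Writing Schur polynomials
as quotients of alternants, we get
\[
q^{(\kappa(\mu)+\kappa(\nu))/2}\,\frac{T_N(\mu,\nu)}{T_N(\emptyset,\emptyset)}
=\frac{\det(q^{x_iy_j})}{\det(q^{\rho_i\rho_j})}
=s_\mu(q^{\rho_1},\dots,q^{\rho_N})\,s_\nu(q^{x_1},\dots,q^{x_N}).
\]
As $N\to\infty$, the right side tends to $W_{\mu,\nu}$. The skew Cauchy identity
\cite[I.5, Example 26]{Macdonald} states that
$T_\infty(\mu,\nu)=M_{\mu,\nu}\prod_{i,j\geq1}(1-q^{1-i-j})^{-1}$, and the product
converges. So the quotient on the left tends to $M_{\mu,\nu}$.
\end{proof}

\end{document}
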